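# Primordial black holes from perturbations with a prescribed spectrum and non-Gaussianity in $F(R)$ models with a scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The abundance of primordial black holes (PBHs) is usually calculated for a curvature perturbation of the form $\mathcal Z(g)$, where $g$ is a Gaussian field with a peaked spectrum. We show that two-stage inflation in $F(R,\chi)$ gravity allows the spectrum of $g$ and the function $\mathcal Z$ to be prescribed independently. The spectrum can be any member of an explicit rational family, which is dense among positive spectra with $k^2$ and $k^{-2}$ tails. The function $\mathcal Z$ can be any smooth function on a bounded interval, monotonic or not. The result holds in the $\delta N$ formalism, at leading order in the ratio of the scalaron mass to the Planck mass. The models are small deformations of the model of Pozdeeva and Vernov. They keep its agreement with the Atacama Cosmology Telescope data and satisfy the stability conditions of $F(R)$ gravity. A peak of arbitrary width is obtained in elementary functions and applied to PBH dark matter.

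*Keywords:* primordial black hole, inflation, modified gravity, non-Gaussianity

## 1. Introduction

Black holes formed in the radiation era from large inflationary perturbations may constitute dark matter [1]. Their mass is set by the scale of the perturbations. Their abundance depends exponentially on the shape of the spectrum and on the tail of the probability distribution. Calculations of the abundance therefore often start from a postulated local model [2–4], in which the curvature perturbation is a function $\mathcal Z(g(\mathbf x))$ of a Gaussian field with a chosen spectrum. Whether a given pair of a spectrum and a function follows from inflation is a separate question.

Large perturbations arise naturally when inflation has two stages driven by different fields [5, 6]. In $F(R)$ gravity with a scalar field $\chi$, the scalaron drives the first stage and $\chi$ drives the second. Spectra of particular models of this type have been calculated in Refs. [7–10]. For hybrid inflation, Pi and Xiong [11] have recently found a broad peak with $k^3$ growth and a logarithmic function $\mathcal Z$. In their analysis the parameter $f_{NL}$ is always positive and is fixed by the ultraviolet slope of the peak.

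The Atacama Cosmology Telescope (ACT) data, combined with other observations, give $n_s=0.9743\pm0.0034$ [12]. Pozdeeva and Vernov [13] added a scalar field to Ivanov's $F(R)$ model [14] and obtained two-stage inflation with this value of $n_s$. They estimated the PBH mass from the duration of the second stage, but did not calculate the small-scale spectrum or its statistics. In their later Gauss–Bonnet model [15], the Gaussianity of the perturbations is left as an open question.

In this paper, we solve the inverse problem for $F(R,\chi)$ gravity. Given a spectrum and a function $\mathcal Z$, we construct a deformation of the model of Ref. [13] that produces them. The coefficient of $\chi^2$ determines the spectrum. A force that acts on $\chi$ during a limited interval of curvature determines $\mathcal Z$.

Several ingredients are known. Inverse scattering has been applied to single-field inflationary spectra in Refs. [16, 17]. Potentials with rational Jost functions are due to Bargmann [18], and the Darboux transformations with complex energies used below are described in Refs. [19, 20]. A logarithmic $\delta N$ formula near a maximum of the potential appears in Refs. [11, 21]. A second field that gives extra expansion to rare regions was used in Ref. [22]. To our knowledge, the new result is the simultaneous realization of an arbitrary spectrum and an arbitrary local non-Gaussianity in a stable model with fixed large-scale predictions.

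## 2. $F(R,\chi)$ gravity and the undeformed two-field model

We write $M$ for the reduced Planck mass and use the action

$$
S=\int d^4x\sqrt{-g}\left[F(R,\chi)-\tfrac12 g^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi\right]. \tag{1}
$$

The stability conditions are $F_{,R}>0$ and $F_{,RR}>0$. Where they hold, the model is equivalent to Einstein gravity with the field $\chi$, the scalaron $\phi=\sqrt{3/2}\,M\ln(2F_{,R}/M^2)$, a positive definite kinetic term, and the potential

$$
V_E=\frac{M^4\,(RF_{,R}-F)}{4F_{,R}^2}. \tag{2}
$$

The Einstein-frame energy density of an expanding, spatially flat homogeneous solution does not increase, and it is not less than $V_E$.

Our starting point is the model of Ref. [13] without the term linear in $\chi$:

$$
F^{(0)}=\frac{M^2}{2}\left[f(R)-m^2U_0\left(1-\frac{\chi^2}{\chi_0^2}\right)^2\right]-\frac{\xi}{2}\chi^2R, \tag{3}
$$

$$
f(0)=0,\qquad f_{,R}=1+\frac{1}{3\delta}\ln\left(1+\frac{\delta R}{m^2}\right).
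$$

The constant $\xi$ is related to the constant $c$ of Ref. [13] by $\xi=c\,(1/(3\delta)-1)M^2/\chi_0^2$. We assume $\xi\chi_0^2<M^2$. The model then has Minkowski vacua at $\chi=\pm\chi_0$, whereas the linear term would make the lower vacuum anti-de Sitter.

On the line $\chi=0$,

$$
\frac{dV_E}{dR}=\frac{M^4F_{,RR}\,(2F-RF_{,R})}{4F_{,R}^3}.
$$

The function $2F-RF_{,R}$ increases with $R$, because $f_{,R}-Rf_{,RR}\geqslant1$. So $V_E(R,0)$ has a single, nondegenerate minimum $V_*>0$, located at $R_*\approx2U_0m^2$. This is a de Sitter point.

The squared mass of $\chi$ on this line is

$$
\mu_0(R)=-F^{(0)}_{,\chi\chi}(R,0)=\xi R-\frac{2U_0m^2M^2}{\chi_0^2}.
$$

We assume $\mu_0(R_*)<0$. The de Sitter point is then a hyperbolic saddle with one growing mode:

$$
\chi\propto a^\lambda,\qquad \lambda=-\frac32+\sqrt{\frac94-\frac{12\mu_0(R_*)}{R_*}}>0. \tag{4}
$$

These assumptions hold for the parameters of Ref. [13],

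$$
\delta=2.5\cdot10^{-4},\quad U_0=0.8,\quad \chi_0=2M,\quad c=4.4\cdot10^{-4},\quad m\approx2.3\cdot10^{-5}M, \tag{5}
$$

which give $\xi\approx0.147$ and $\lambda\approx0.37$. For these values, Ref. [13] finds $n_s=0.974$, $r=0.0126$, $A_s=2.1\cdot10^{-9}$, and about 39 e-foldings between the exit of the pivot scale and the end of the first stage.

## 3. Evolution equations and the $\delta N$ formula

### 3.1. The first stage and linear perturbations

The *reference solution* is the inflationary solution of model (3) with $\chi\equiv0$. It starts at a time $t_i$, before observable scales leave the horizon, and tends to the de Sitter point. By the *first stage* we mean the initial interval on which $\dot R<0$ and $R(t)$ exceeds all its later values. On this interval any smooth function of time is a smooth function of $R$.

The scale factor $a$ and the Hubble parameter $H$ refer to the Jordan frame. We introduce

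$$
x(t)=\int_t^\infty\frac{dt'}{a(t')},
$$

so that $x\approx1/(aH)$ during slow roll.

Suppose that $F=F^{(0)}(R,0)-\frac12\mu(R)\chi^2+O(\chi^3)$. The reference solution is then unchanged, and fluctuations of $\chi$ decouple from those of the metric at linear order. The modes $u=a\chi_k$ obey

$$
u''=(Q-k^2)\,u,\qquad Q(x)=a^2\left(\frac R6-\mu\right), \tag{6}
$$

where primes denote $d/dx$. Thus, a suitable $\mu(R)$ gives any smooth $Q(x)$ in the first stage.

We calculate the curvature perturbation $\zeta$ in the standard $\delta N$ approximation [23, 24]:

1. Up to a time $t_1$ in the first stage, the perturbations are linear and start in the Bunch–Davies vacuum.
2. After $t_1$, each Hubble patch evolves as a separate homogeneous universe. Gradient corrections, and modes with $kx_1\gtrsim1$, are dropped. Here $x_1=x(t_1)$.

In this approximation $\zeta=\zeta_0+\delta N$. The first term is the usual single-field perturbation on the slice of uniform $R$ at $t_1$. The second is the variation in the number of e-foldings from this slice to a final slice.

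### 3.2. Passage near the de Sitter point

In the Einstein frame, the homogeneous equations form a smooth autonomous system for $z=(\phi,\chi,d\phi/dN,d\chi/dN)$, where $N$ is the e-folding number. Let $z_0(N)$ be the reference solution, and let $\Sigma$ be a fixed section transverse to the branch $\chi>0$ of the unstable manifold of the saddle. We need a version of the standard estimate of the passage time.

**Lemma 1.** *Consider initial data $z_0(0)+\epsilon\,\delta z+O(\epsilon^2)$. Suppose that the linearized solution with initial value $\delta z$ has $\delta\chi\simeq h\,e^{\lambda N}$ at large $N$, with $h>0$. As $\epsilon\to+0$, the solution reaches $\Sigma$ after*

$$
N=-\frac1\lambda\ln(\epsilon h)+C+o(1) \tag{7}
$$

*e-foldings, where $C$ does not depend on $\delta z$. The crossing point tends to that of the unstable manifold. Both limits are uniform on compact sets of $\delta z$ with $h>0$.*

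*Proof.* Near the saddle, choose smooth coordinates $z_+\in\mathbb R$ and $z_-\in\mathbb R^3$ in which the stable and unstable manifolds are $z_+=0$ and $z_-=0$. The one-dimensional flow on the unstable manifold can be made linear, with $dz_+/d\chi=1$ at the saddle. Then

$$
\frac{dz_+}{dN}=[\lambda+\nu(z_+,z_-)]\,z_+,\qquad \frac{dz_-}{dN}=B(z_+,z_-)\,z_-,
$$

where $|\nu|\leqslant C_1|z_-|$ and the eigenvalues of $B(0,0)$ have negative real parts. In a small neighbourhood of the saddle, $z_-$ therefore decays exponentially, uniformly in $\epsilon$.

Solutions depend smoothly on their data over a finite interval, so we may assume that $z_0(0)$ lies in this neighbourhood. Then

$$
z_+(N)=[\epsilon\,\delta z_++O(\epsilon^2)]\exp\left(\lambda N+\int_0^N\nu\,dN\right).
$$

The time needed to reach a fixed small value of $z_+$ diverges as $\epsilon\to0$. By dominated convergence, the integral up to this time tends to $I=\int_0^\infty\nu(z_0(N))\,dN$. The linearized equation gives $h=e^I\delta z_+$. Hence $z_+=\epsilon h\,e^{\lambda N}(1+o(1))$ at the exit from the neighbourhood, while $z_-\to0$. The remaining motion to $\Sigma$ tends to a fixed segment of the unstable manifold. ∎

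All patches thus follow one trajectory in the limit. The perturbation becomes adiabatic, and $\zeta$ is conserved afterwards.

## 4. $F(R,\chi)$ models with prescribed perturbations

### 4.1. The main result

We describe the shape of a spectrum by a function $p(q)$, where $q=k/k_0$ and $\int_0^\infty p\,dq/q=1$. A shape is called *rational* if

$$
p(q)\propto q^2\,\frac{\prod_{j=1}^{n-1}|q^2+\alpha_j^2|^2}{\prod_{j=1}^{n}|q^2+\beta_j^2|^2},\qquad \operatorname{Re}\alpha_j>0,\quad\operatorname{Re}\beta_j>0. \tag{8}
$$

**Theorem.** *Let $p$ be a rational shape and let $\mathcal Z$ be any smooth function on an interval $[-L,L]$. Choose $t_1$ in the first stage and $k_0$ such that $k_0x_1\ll1\ll k_0x(t_i)$. For sufficiently small $m/M$, and possibly after an arbitrarily small shift of $t_1$, there is a smooth function $\Delta F(R,\chi)$ with compact support such that $F=F^{(0)}+\Delta F$ has the following properties.*

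*(i) The conditions $F_{,R}>0$ and $F_{,RR}>0$ hold wherever they hold for $F^{(0)}$. The Minkowski vacua are unchanged.*

*(ii) Until $t_1$, the reference solution and its linear scalaron and tensor perturbations are those of $F^{(0)}$.*

*(iii) In the $\delta N$ approximation,*

$$
\zeta(\mathbf x)=\zeta_0(\mathbf x)+\mathcal Z(g(\mathbf x))+\text{const}+o(1). \tag{9}
$$

*Here $g$ is a Gaussian field of unit variance, independent of $\zeta_0$, with the spectrum $p(k/k_0)$. The remainder tends to zero as $m/M\to0$, uniformly for $|g|\leqslant L$.*

*Moreover, let $p$ be any positive continuous shape for which $p/q^2$ and $q^2p$ have finite positive limits at $q\to0$ and $q\to\infty$, respectively. Then rational shapes approximate $p$ with an arbitrarily small relative error, uniformly on $0<q<\infty$.*

The limit is taken at fixed $\delta$, $U_0$, $\xi$, $\chi_0/M$, $mt_1$ and $k_0x_1$. In units of $m$, the reference solution does not change in this limit. The number $L$ is arbitrary, and the patches with $|g|>L$ have probability less than $e^{-L^2/2}$.

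The last statement of the theorem means that any positive continuous spectrum, with any number of peaks, can be reproduced on any finite band of wavenumbers.

### 4.2. The power spectrum

We call $Q$ *admissible of order $l$* if it is real and smooth for $x>0$, decays exponentially at infinity, and differs from $l(l+1)/x^2$ by a bounded function near $x=0$. For such a potential, Eq. (6) has a regular solution $\rho_k\simeq x^{l+1}$ at $x\to0$. For $\operatorname{Im}k\geqslant0$ it also has a Jost solution $e_k\simeq e^{ikx}$ at $x\to\infty$.

The Jost function $A(k)$ is defined by $e_k\simeq A(k)x^{-l}$ at $x\to0$, or equivalently by

$$
e_k\rho_k'-e_k'\rho_k=(2l+1)A(k).
$$

It is analytic for $\operatorname{Im}k>0$ and continuous up to the real axis. The following lemma is a form of the known second-order Darboux transformation [19, 20].

**Lemma 2.** *Let $Q$ be admissible of order $l$, and let $\operatorname{Re}\kappa>0$ and $A(i\kappa)\neq0$. Define $\tilde Q=Q-2(\ln|w|)''$ in one of two ways.*

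*(a) Take $s=\rho_{i\kappa}$ and $w=\int_0^x|s|^2dx$. Then $\tilde Q$ is admissible of order $l+2$, and*

$$
\tilde A=\frac{(2l+1)(2l+3)}{(\kappa-ik)(\bar\kappa-ik)}\,A.
$$

*(b) For $l\geqslant4$, take $s=e_{i\kappa}$ and $w=-\int_x^\infty|s|^2dx$. Then $\tilde Q$ is admissible of order $l-2$, and*

$$
\tilde A=\frac{(\kappa-ik)(\bar\kappa-ik)}{(2l-1)(2l-3)}\,A.
$$

*Proof.* In both cases $w$ has no zeros for $x>0$, so $\tilde Q$ is real and smooth.

At infinity, $s$ and $s'$ are proportional to $e^{\kappa x}$ in case (a) and to $e^{-\kappa x}$ in case (b), up to exponentially small relative corrections. At the origin, $s$ is proportional to $x^{l+1}$ or $x^{-l}$, with relative corrections $O(x^2)$ in $s$ and $s'$. The condition $A(i\kappa)\ne0$ ensures that these leading terms are present.

It follows that $(\ln|w|)''$ decays exponentially. Near the origin it equals $-(2l+3)/x^2+O(1)$ in case (a) and $(2l-1)/x^2+O(1)$ in case (b). This proves admissibility and gives the orders.

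We have $w'=|s|^2$ and $s'\bar s-s\bar s'=(\kappa^2-\bar\kappa^2)w$. The second identity holds because its two sides have equal derivatives and vanish at the same endpoint. For $b=\bar s/w$, differentiation gives

$$
b''-(\tilde Q+\bar\kappa^2)\,b=\frac{\bar s\,(s'\bar s-s\bar s')}{w^2},
$$

so $b''=(\tilde Q+\kappa^2)b$.

For a solution $u$ of Eq. (6) with $k>0$, put

$$
\tilde u=u-b\,\Omega,\qquad \Omega=\frac{s'u-su'}{k^2+\kappa^2}.
$$

Since $\Omega'=su$ and $bs=w'/w$, we get

$$
\tilde u''-(\tilde Q-k^2)\tilde u=(Q-\tilde Q)u-2(bs)'u=0.
$$

In case (a), take $u=e_k$. Then

$$
\tilde u\simeq-\frac{\bar\kappa-ik}{\kappa+ik}\,e^{ikx}\quad(x\to\infty),\qquad
\tilde u\simeq-\frac{(2l+1)(2l+3)A}{k^2+\kappa^2}\,x^{-l-2}\quad(x\to0).
$$

The ratio of the two coefficients is $\tilde A$.

In case (b), take

$$
u=\rho_k=\frac{2l+1}{2ik}\,[A(-k)e_k-A(k)e_{-k}].
$$

At infinity, the transformation multiplies the coefficient of $e^{-ikx}$ by $-(\bar\kappa-ik)/(\kappa+ik)$. At the origin,

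$$
\tilde u\simeq-\frac{(2l-1)(2l+1)}{k^2+\kappa^2}\,x^{l-1}.
$$

Comparison with the same expansion of the regular solution of order $l-2$ gives $\tilde A$. Both formulae extend to $\operatorname{Im}k>0$ by analyticity. ∎

We start from $Q=0$, for which $l=0$ and $A=1$. We apply step (a) with $\kappa=k_0\beta_1,\dots,k_0\beta_n$, and then step (b) with $\kappa=k_0\alpha_1,\dots,k_0\alpha_{n-1}$. Every intermediate Jost function has no zeros in the upper half-plane, so every step is allowed. The result is an admissible potential of order 2 with

$$
|A(k)|^2=9\,\frac{\prod_{j=1}^{n-1}|k^2+k_0^2\alpha_j^2|^2}{\prod_{j=1}^{n}|k^2+k_0^2\beta_j^2|^2}. \tag{10}
$$

Choose times $t_2<t_3$ in the first stage, later than $t_1$, and define

$$
\mu(R(t))=\frac{R(t)}6-\frac{Q(x(t))}{a^2(t)},\qquad t_i\leqslant t\leqslant t_2. \tag{11}
$$

We continue $\mu$ smoothly so that $\mu=\mu_0$ for $R\leqslant R(t_3)$ and for $R\geqslant2R(t_i)$.

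The vacuum modes are $\chi_k=e_k(x)/(a\sqrt{2k})$. Starting at the finite time $t_i$ changes them only by terms that are exponentially small in $k_0x(t_i)$. For bounded $k/k_0$ and $k_0x\ll1$,

$$
e_k=A(k)\,x^{-2}\,[1+O(k_0^2x^2)],
$$

and the corresponding estimate holds for $e_k'$. All these modes therefore have the same time dependence, and the spectrum of $\chi$ at $t_1$ is

$$
\mathcal P_\chi(k)=\frac{k^2|A(k)|^2}{4\pi^2a^2(t_1)\,x_1^4}=\sigma^2\,p(k/k_0). \tag{12}
$$

This equation defines the root-mean-square value $\sigma$, which is proportional to $m$. The modes with $kx_1\gtrsim1$ carry a fraction $O(k_0^2x_1^2)$ of the variance.

Let $\psi(t)$ be the real solution of

$$
\ddot\psi+3H\dot\psi+\mu\psi=0 \tag{13}
$$

that is proportional to $e_0/a$ for $t\leqslant t_2$ and has $\psi(t_1)=1$. The initial data of the patches are then

$$
(\chi,\dot\chi)\big|_{t_1}=\sigma\,g(\mathbf x)\,(\psi,\dot\psi)\big|_{t_1}, \tag{14}
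$$

where $g$ has the properties stated in the theorem.

It remains to check that rational shapes are dense. For a shape $p$ with the stated limits, $(1+q^2)\sqrt p/q$ is a positive continuous function of $\tau=1/(1+q^2)$ on $[0,1]$. By the Weierstrass theorem, a positive polynomial $S(\tau)$ of some degree $n-1$ approximates it with any prescribed relative accuracy. Then

$$
q^2\tau^2S^2(\tau)=\frac{q^2P^2(q^2)}{(1+q^2)^{2n}}
$$

approximates $p$. The polynomial $P$ has degree exactly $n-1$, because $S(0)>0$, and it has no zeros on $[0,\infty)$. Its zeros can therefore be written as $-\alpha_j^2$ with $\operatorname{Re}\alpha_j>0$. After normalization this is a shape (8) with $\beta_j=1$.

### 4.3. The non-Gaussianity

Let $D(t)$ be the solution of Eq. (13) that decays as $a^{-3-\lambda}$ at late times. For a function $X(t)$, define

$$
W[X]=a^3(D\dot X-\dot DX).
$$

On solutions of Eq. (13), $W$ is constant and proportional to the amplitude of the growing mode (4). We choose the sign of $D$ so that the proportionality factor is positive. The zeros of $D$ are isolated, so we may assume $D(t_1)\ne0$.

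Take a short interval $[t_1,t_1+\Delta]$, ending before $t_2$, on which $D\neq0$ and $\psi>0$. Let $j(t)$ be a smooth function of one sign, supported inside this interval, with $\int a^3Dj\,dt=1$. Let $Y$ solve

$$
\ddot Y+3H\dot Y+\mu Y=j,\qquad Y=0\ \text{ for }t\leqslant t_1.
$$

Since $dW[Y]/dt=a^3Dj$, we have $W[Y]=1$ after the interval. The integral $\int|j|\,dt$ stays bounded as $\Delta\to0$, so $Y=O(\Delta)$ inside the interval.

Fix a constant $h_0>0$. Let $v$ be a smooth function with compact support such that

$$
v(g)=h_0e^{-\lambda\mathcal Z(g)}-g\,W[\psi],\qquad |g|\leqslant L. \tag{15}
$$

Consider the family of trajectories

$$
X(t,g)=g\,\psi(t)+v(g)\,Y(t). \tag{16}
$$

For sufficiently small $\Delta$,

$$
\partial_gX=\psi+v_{,g}Y>0
$$

for all $g$ and all $t\in[t_1,t_1+\Delta]$. So $g\mapsto X$ has a smooth inverse $g=G(t,X)$ on this interval. We define

$$
K(R(t),\chi)=\sigma\,j(t)\int_0^\chi v\big(G(t,\tilde\chi/\sigma)\big)\,d\tilde\chi, \tag{17}
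$$

and put $K=0$ for all other values of $R$.

By construction, $\chi=\sigma X(t,g)$ solves

$$
\ddot\chi+3H\dot\chi+\mu\chi=K_{,\chi}
$$

with the initial data (14). After the force has been switched off,

$$
W[X]=h_0e^{-\lambda\mathcal Z(g)}>0,\qquad |g|\leqslant L. \tag{18}
$$

The trajectories (16) do not cross while the force acts, so the force is a single-valued function of $R$ and $\chi$. They may cross later, when the equation is linear again. This is why $\mathcal Z$ need not be monotonic.

### 4.4. Stability conditions and completion of the proof

Let $\vartheta(\chi)$ be a smooth function with values in $[0,1]$, equal to 1 for $|\chi|\leqslant\chi_c$ and to 0 for $|\chi|\geqslant2\chi_c$. The deformation is

$$
\Delta F=\vartheta(\chi)\left[K(R,\chi)-\frac12\big(\mu(R)-\mu_0(R)\big)\chi^2\right]. \tag{19}
$$

Its support lies in the rectangle $R(t_3)\leqslant R\leqslant2R(t_i)$, $|\chi|\leqslant2\chi_c$.

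*Property (i).* For small $\chi_c/M$, the quantities $F^{(0)}_{,R}/M^2$ and $m^2F^{(0)}_{,RR}/M^2$ are bounded below on this rectangle by positive constants.

The functions $\mu/m^2$ and $K/(m^2\sigma^2)$ depend only on $R/m^2$ and $\chi/\sigma$. They are bounded on the rectangle, together with their first two derivatives with respect to $R/m^2$. For $K$ this follows from the compact support of $v$. Therefore,

$$
\frac{|\Delta F_{,R}|}{F^{(0)}_{,R}}+\frac{|\Delta F_{,RR}|}{F^{(0)}_{,RR}}\leqslant C_2\,\frac{\chi_c^2+\sigma^2}{M^2}, \tag{20}
$$

where $C_2$ does not depend on $m$ or $\chi_c$. We first choose $\chi_c/M$ small and then take $m/M$ small. The right-hand side is then less than one. The vacua lie outside the rectangle.

*Property (ii).* For $R\geqslant R(t_1)$ we have $\Delta F=O(\chi^2)$. Such a term does not affect the reference solution or its linear scalaron and tensor perturbations.

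*Property (iii).* In terms of $X=\chi/\sigma$, the field $\chi$ enters the action with the overall factor $\sigma^2$. On any fixed time interval, the full homogeneous equations are thus a regular perturbation, with the parameter $\sigma^2/M^2$, of the equations used above. The gravitational variables follow the reference solution up to $O(\sigma^2)$, and $\chi=\sigma X(t,g)+O(\sigma^3)$.

We next check that the patches do not return to the support of $\Delta F$. Since $V_E(R,0)$ increases for $R>R_*$, the minimum of $V_E$ on the rectangle exceeds $V_*$ for small $\chi_c$ and $\sigma$. The energy density of the reference solution tends to $V_*$, so it falls below this minimum at a finite time. Between $t_3$ and that time, the patches stay close to the reference solution, which has $R<R(t_3)$. Afterwards, they lack the energy to return.

The later evolution is therefore governed by $F^{(0)}$, and Lemma 1 applies with $\epsilon=\sigma/M$ and $h\propto W[X]$. Equations (7) and (18) give

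$$
N(g)=-\frac1\lambda\ln\frac{\sigma h_0}{M}+\mathcal Z(g)+\text{const}+o(1). \tag{21}
$$

This proves Eq. (9) and the theorem. ∎

As a check, take $v$ constant on $[-L,L]$, which corresponds to a force independent of $\chi$. Equation (7) then gives $\mathcal Z=-\lambda^{-1}\ln(1+gW[\psi]/v)$ up to a constant, so $f_{NL}=5\lambda/6>0$. This is the known logarithmic law [11, 21].

The new term in Eq. (9) is negligible on the scales of the cosmic microwave background. To see this, continue $\mathcal Z$ to a function that is square integrable with the Gaussian weight, and expand it in Hermite polynomials. The linear term has a spectrum proportional to $p=O(k^2/k_0^2)$. The correlator of the remaining terms is bounded by a multiple of the squared correlator of $g$. The latter is integrable over space, so these terms contribute $O(k^3/k_0^3)$.

The values of $n_s$, $r$ and $A_s$, as functions of the scalaron at horizon exit, are thus those of Ref. [13]. The duration of the second stage can be adjusted through $h_0$ and $\xi$, neither of which changes $F(R,0)$.

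### 4.5. Examples and PBH dark matter

**A peak of arbitrary width.** Take $n=1$ and $k_0\beta_1=\gamma+i\omega=k_0e^{i\theta}$, with $0<\theta<\pi/2$. One step of Lemma 2 gives

$$
Q(x)=-2\frac{d^2}{dx^2}\ln\left(\frac{\sinh2\gamma x}{\gamma}-\frac{\sin2\omega x}{\omega}\right). \tag{22}
$$

Using $|k^2+k_0^2\beta_1^2|^2=(k^2-k_0^2)^2+4\gamma^2k^2$, we obtain

$$
p(q)=\frac{\sin2\theta}{4\theta}\,\frac{1}{\sinh^2(\ln q)+\cos^2\theta},\qquad
\sigma=\frac{3}{2\pi\,a(t_1)\,k_0x_1^2}\sqrt{\frac{\theta}{\sin2\theta}}. \tag{23}
$$

The half-width of the peak in $\ln k$ is $\operatorname{arsinh}(\cos\theta)$. Its largest logarithmic slope exceeds $1/\cos\theta$, so it can be steeper than the $k^3$ growth of Ref. [11] and the $k^4$ growth typical of single-field models [25]. As $\theta\to\pi/2$, the spectrum becomes monochromatic. The mechanism is a resonance, as in Ref. [26], but here the mode equation is solved exactly.

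**Dark matter.** Since Eq. (9) fixes the statistics of $\zeta$, existing collapse calculations for local models can be applied. For a monochromatic spectrum at $k_0=1.56\cdot10^{12}\,\mathrm{Mpc}^{-1}$, corresponding to masses near $10^{22}$ g, the peak-theory calculation of Ref. [3] finds that PBHs constitute all dark matter for

$$
\mathcal Z=\sqrt{\mathcal A}\,g,\quad \mathcal A=5.17\cdot10^{-3},
$$

and also for

$$
\mathcal Z=\sqrt{\mathcal A}\,g+\tfrac32\mathcal A\,g^2,\quad\mathcal A=2.59\cdot10^{-3}.
$$

Both functions are realized by Eq. (19), although the second is not monotonic, and the shape (23) approaches the required spectrum as $\theta\to\pi/2$. A finite width shifts the required value of $\mathcal A$, which is a free parameter here. Negative $f_{NL}$ is obtained in the same way.

**A tail with a small variance.** Let $\mathcal Z$ rise smoothly from 0 to a value $Z$ between $g_c-1/g_c$ and $g_c\gg1$. The probability that $\mathcal Z=Z$ is at least the Gaussian tail probability $P_c=\mathrm{Prob}(g>g_c)$. The variance of $\mathcal Z(g)$ is less than $3Z^2P_c$, because the ratio of the two Gaussian tails tends to $e$. Distributions of the type proposed in Ref. [22] thus also belong to the class.

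**The observed value of $m$.** The theorem is asymptotic in $m/M$, while $A_s$ fixes $m$. The following order-of-magnitude estimates, which are not part of the proof, indicate that the observed value is small enough for a moderately narrow peak.

We take the parameters (5), $\cos\theta=1/3$, the above value of $k_0$, and $k_0x_1=0.1$. The peak leaves the horizon about 31 e-foldings after the pivot scale $0.05\,\mathrm{Mpc}^{-1}$. The force is switched on about 2.3 e-foldings later, well within the first stage. At that time $H\approx1.5\,m$, and Eq. (23) gives $\sigma\approx2\cdot10^{-4}M$.

In slow roll, $dR/dN\approx-4m^2$ and $F_{,RR}\approx M^2/(6m^2)$. Hence

$$
\frac{\Delta F_{,RR}}{F_{,RR}}\approx\frac{3\,\partial_N^2\Delta F}{8m^2M^2}.
$$

The oscillating part of $\partial_N^2(x^2Q)$ has the amplitude $64(\gamma/\omega)(k_0x)^4e^{-2\gamma x}$, whose maximum is about 500. At this maximum $H^2\approx4m^2$, so the mass term changes $F_{,RR}$ by a fraction of about $400\chi^2/M^2$. This is less than $0.2$ for $|\chi|<0.02M\approx100\,\sigma$.

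A force that lasts one e-folding and shifts $\chi$ by about $10\sigma$ has $|K|\sim3\cdot10^3H^2\sigma^2$. It changes $F_{,RR}$ by about one per cent or less.

A force of this duration is allowed for monotonic $\mathcal Z$, which we may take to be decreasing. For the parameters (5), one can keep $Q>0$ at all $t\geqslant t_1$. Then $aD$ is a positive convex function of $x$ that vanishes at $x=0$, and $W[\psi]>0$. Variation of constants gives $0\leqslant W[\psi]\,Y/\psi<1$. If $v$ is continued so that $gW[\psi]+v(g)$ is nondecreasing, then $\partial_gX>0$ without any smallness of $\Delta$.

## 5. Conclusions

We have constructed $F(R,\chi)$ models of two-stage inflation in which the small-scale curvature perturbation is a prescribed function of a Gaussian field with a prescribed spectrum. The models satisfy the stability conditions, have Minkowski vacua, and keep the large-scale predictions that agree with the ACT data. The position of the peak, its shape, its amplitude and the tail of the distribution are independent inputs. In particular, the broad peak and the positive logarithmic non-Gaussianity found in earlier two-stage models are not imposed by $F(R,\chi)$ gravity.

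The result holds in the $\delta N$ approximation and at leading order in $m/M$. At the observed value of $m$, very narrow peaks and very steep functions $\mathcal Z$ are limited by the backreaction of $\chi$ and by the condition $F_{,RR}>0$. We have only estimated these effects for one example. We have not calculated loop corrections, and the PBH abundances quoted above come from the literature.

The deformation (19) is reconstructed from the desired perturbations and is not derived from particle physics. It would be useful to determine which of these spectra and functions $\mathcal Z$ can be obtained from couplings with a microscopic origin.
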